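\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\E{\mathbf E}\def\R{\mathbb R}\def\GG{\mathbb G}\def\F{\mathcal F}
\def\L{\mathcal L}\def\PP{\mathcal P}\def\QQ{\mathcal Q}\def\NN{\mathcal N}
\def\DD{\mathcal D}\def\TT{\mathcal T}\def\Lip{\mathrm{Lip}}\def\eps{\epsilon}

\title{Sharp Wasserstein Rates for Limits of\\ Random Differential Equations on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $\dot y^\eps_t=\sum_kY_k(y^\eps_t)\alpha_k(z_{t/\eps})$ on a manifold of bounded geometry. The vector fields $Y_k$ are bounded with bounded derivatives, $z$ is a uniformly ergodic Markov process, and the $\alpha_k$ are bounded and centred. We prove that at a fixed time the Wasserstein 1-distance from $y^\eps_{t/\eps}$ to its diffusion limit is $O(\eps)$, which is optimal. On the path space, every Wasserstein $p$-distance is of exact order $\eps|\log\eps|$, unless the limit is deterministic. The vector fields need not commute or satisfy any bracket condition.
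\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold with distance $\rho$, and let $Y_1,\dots,Y_m$ be vector fields on $M$. Let $(z_t)$ be a Markov process on a space $G$, put $z^\eps_t=z_{t/\eps}$, and let $\alpha_1,\dots,\alpha_m$ be functions on $G$ with zero average. We consider
\begin{equation}\label{ode}
\dot y^\eps_t=\sum_{k=1}^mY_k(y^\eps_t)\,\alpha_k(z^\eps_t),\qquad y_0^\eps=y_0,
\end{equation}
and write $x^\eps_t=y^\eps_{t/\eps}$.

For hypoelliptic noise on a compact manifold, X.-M. Li \cite{Li} proved that $x^\eps$ converges to a diffusion. She obtained the rate $\eps\sqrt{|\log\eps|}$ for $C^4$ test functions \cite[Theorem 8.2]{Li}, and the rate $\eps^r$, for every $r<\frac14$, in the Wasserstein 1-distance at a fixed time \cite[Proposition 9.2]{Li}. She also proved convergence, without a rate, in the Wasserstein distances on the path space \cite[Corollary 6.5]{Li}. The purpose of this paper is to find the optimal rates.

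\subsection{Outline of the Paper}

There are two obstacles. The limiting operator may be degenerate, so its semigroup need not regularise Lipschitz functions. Also, the vector fields need not commute, so a good coupling of $\int\alpha(z_s)ds$ with a Brownian motion need not give a good coupling of the solutions.

After examples in \S\ref{s-ex} and preliminaries in \S\ref{s-pre}, we reduce (\ref{ode}) in \S\ref{s-red} to a scheme driven by martingale differences. In \S\ref{s-nil} we lift the noise to a nilpotent group of step three, where the heat kernel does regularise. In \S\ref{s-fix} we transfer the estimates back to $M$. The errors made at the different dyadic time scales form a convergent series, so no logarithm is lost.

Sections \ref{s-smooth} and \ref{s-path} treat the path space, and do not use \S\S\ref{s-nil}--\ref{s-fix}. We first replace the noise, on blocks of logarithmic length, by independent variables with smooth densities. We then transport these to Gaussian variables along a vector field which is triangular in the Haar basis. A reflection symmetry of this field controls its effect on the L\'evy areas. A local limit estimate is proved in the Appendix.

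\subsection{Main Theorems}

\begin{assumption}\label{A}
\begin{enumerate}
\item[(1)] $(z_t)$ is a progressively measurable, time homogeneous Markov process. Its semigroup $Q_t$ has an invariant probability measure $\pi$, and $\sup_z\|Q_t(z,\cdot)-\pi\|_{TV}\le C_0e^{-\delta t}$ for some $C_0,\delta>0$.
\item[(2)] The $\alpha_k$ are bounded and measurable, and $\pi(\alpha_k)=0$.
\item[(3)] $M$ has bounded geometry: its injectivity radius is positive, and the curvature and its covariant derivatives are bounded. The $Y_k$ are $C^6$, and $\nabla^jY_k$ is bounded for $0\le j\le5$.
\end{enumerate}
\end{assumption}

Put $\beta=\int_0^\infty Q_t\alpha\,dt$ and $\Gamma_{ij}=\pi(\alpha_i\beta_j)$. Let $(x_t)$ be the diffusion started at $y_0$ with generator
$$\bar\L=\sum_{i,j}\Gamma_{ij}Y_iY_j,$$
and let $P_t$ be its semigroup. If $\L_0$ generates $z$, then $\beta=-\L_0^{-1}\alpha$, so this is the limit found in \cite{Li}. The law of $z_0$ is arbitrary.

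\begin{theorem}\label{T1}
Under Assumption \ref{A}, for every $T>0$ there is a constant $C$ such that, for all $\eps\in(0,1]$, $t\le T$ and Lipschitz $\phi:M\to\R$,
$$|\E\phi(y^\eps_{t/\eps})-P_t\phi(y_0)|\le C\eps\,\Lip(\phi).$$
Equivalently, $W_1(\mathrm{Law}(x^\eps_t),\mathrm{Law}(x_t))\le C\eps$.
\end{theorem}

The order $\eps$ cannot be improved; see \S\ref{s-ex}. Let $\mathcal W_p$ be the Wasserstein $p$-distance on $C([0,T];M)$ for the uniform metric.

\begin{theorem}\label{T2}
Under Assumption \ref{A}, for every $T>0$ and $1\le p<\infty$ there is a constant $C$ such that
$$\mathcal W_p(\mathrm{Law}(x^\eps),\mathrm{Law}(x))\le C\eps|\log\eps|,\qquad 0<\eps\le\tfrac12 .$$
If $(x_t)_{t\le T}$ is not deterministic, there is also $c>0$ such that the left hand side is at least $c\,\eps|\log\eps|$ for all small $\eps$.
\end{theorem}

Condition (1) is \cite[Assumption 3.1]{Li} with weight $1$. It holds for diffusions on a compact connected manifold satisfying the strong H\"ormander condition \cite[Lemma 3.2]{Li}. For compact $M$, the bounds in (3) are automatic, and our hypotheses are weaker than those of the rate theorems in \cite{Li}. On non-compact manifolds, Li allows vector fields whose growth is controlled by a Lyapunov function. We do not treat such growth.

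\subsection{Classical Theorems}

Weak convergence for equations of this kind goes back to Stratonovich and Khasminskii \cite{Kha}. For regular test functions and elliptic noise, sharp rates follow from Poisson equations; see R\"ockner and Xie \cite{RX}. The closest pathwise results known to us are those of Kifer \cite{Kif} and Friz and Kifer \cite{FK}, for $\phi$-mixing noise and equations on $\R^d$. Kifer constructs couplings with $\E\sup_t|x^\eps_t-x_t|^{2k}\le C\eps^{1/(500d)}$. Friz and Kifer obtain an almost sure error $O(\eps^\kappa)$, for some $\kappa>0$, using rough paths. For a one dimensional slow variable driven by a dynamical system, exponents below $\frac12$ appear in \cite{AM,LW}. These papers allow kinds of noise that ours does not.

For constant vector fields on $\R^d$, Theorem \ref{T2} is a strong approximation of Koml\'os--Major--Tusn\'ady type \cite{KMT}. Such results are due to Zaitsev \cite{Zai} for independent vectors, to Merlev\`ede and Rio \cite{MR} for Markov chains, and to Bashtova and Shashkin \cite{BS} for cumulative processes. Davie \cite{Dav}, and Flint and Lyons \cite{FL}, applied dyadic couplings to the numerical approximation of stochastic differential equations.

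We borrow several ideas. The correctors of \S\ref{s-red} are classical \cite{PSV}. Nilpotent approximation of flows is used in \cite{Cas,LV}, and Berry--Esseen bounds on nilpotent groups are proved in \cite{BB}. Section \ref{s-smooth} uses Nagaev's spectral method \cite{HH}. Chatterjee \cite{Cha} introduced Stein kernels into strong approximation, and Ledoux, Nourdin and Peccati \cite{LNP} used them to bound transport along the Gaussian interpolation.

\subsection{Further Questions}

(1) For $p>1$, our upper bound on $W_p$ at a fixed time is $\eps|\log\eps|$. We do not know whether the logarithm can be removed there.

(2) It would be of interest to reach the same rates under the growth conditions of \cite{Li}.

\medskip
{\it Notation.} Repeated indices are summed, and $Yf=df(Y)$. We write $O(s)$ for a quantity whose $L^p$ norm is at most $C_ps$ for every $p<\infty$. The constants $C,c>0$ may depend on $T$ and on the data in Assumption \ref{A}, but not on $\eps$ or on the starting points. By convexity we may take $z_0$ deterministic. We may also take $\eps$ small. A family of random vectors $X$ is called sub-Gaussian if $\E e^{c|X|^2}\le2$ for one $c>0$.

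\section{Examples}\label{s-ex}

The theorems apply to the reduced equations on $SO(n)$ and $S^3$ in \cite[\S2]{Li}. They apply to the frame bundle example given there when the base has bounded geometry. They also cover switching between vector fields according to an irreducible finite state Markov chain.

To see that Theorem \ref{T1} is sharp, take $M=\R$ and $Y_1=\partial_y$. Let $z$ be the diffusion on the circle with generator $\partial_\theta^2$ and $z_0=0$, and let $\alpha_1=\cos$. Then $\E x_t=y_0$, while
$$\E x^\eps_t-y_0=\eps\int_0^{t/\eps^2}e^{-s}ds=\eps(1-e^{-t/\eps^2}).$$
This is a lower bound for $W_1$.

\section{Preliminary Estimates}\label{s-pre}

Let $\bar\rho=\min(\rho,1)$. For every $q\ge0$,
\begin{equation}\label{trunc}
\rho\le\bar\rho+\rho\,\bar\rho^{\,q}.
\end{equation}

\begin{lemma}
There is a map $\iota:M\to\ell^2$, bounded together with its covariant derivatives, such that $c\bar\rho(x,y)\le|\iota(x)-\iota(y)|\le C\bar\rho(x,y)$.
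\end{lemma}
\begin{proof}
For small $s$, bounded geometry gives a cover by balls $B(p_i,s)$ such that the balls $B(p_i,2s)$ have bounded multiplicity. Take cut-offs $\chi_i$, equal to $1$ on $B(p_i,s)$ and supported in $B(p_i,2s)$, with uniformly bounded derivatives. Put $\iota=(\chi_i,\chi_i\exp_{p_i}^{-1})_i$. Only the lower bound needs proof. Let $x\in B(p_i,s)$. If $\chi_i(y)<\frac12$, then $|\iota(x)-\iota(y)|\ge\frac12$. Otherwise the normal coordinates of $x$ and $y$ are recovered from $\iota$ by a division, which is a Lipschitz operation there.
\end{proof}

The variables $\int_{k-1}^k\alpha(z_s)ds+\beta(z_k)-\beta(z_{k-1})$ are bounded martingale differences. Under the stationary law their covariance is $\Sigma=\Gamma+\Gamma^T$. A linear change of $\alpha$, with the dual change of $Y$, alters neither (\ref{ode}) nor $\bar\L$. So we assume that $\Sigma$ is the identity on $\R^r\subset\R^m$ and vanishes on its orthogonal complement.

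Write the martingale differences as $\xi_k+\xi_k'$, with $\xi_k\in\R^r$ and $\xi'_k\perp\R^r$. By Assumption \ref{A}(1), $\E|\xi_k'|^2\le Ce^{-\delta k}$. Since the $\xi'_k$ are bounded,
\begin{equation}\label{null}
\sum_k|\xi_k'|=O(1).
\end{equation}

With $Y_0=\frac12\Gamma_{ij}[Y_i,Y_j]$ we have $\bar\L=\frac12\sum_{a\le r}Y_a^2+Y_0$. Let $\Phi_t$ be the flow of
$$dx_t=\sum_{a\le r}Y_a(x_t)\circ dB^a_t+Y_0(x_t)dt .$$
On bounded time intervals we use the standard estimates
\begin{equation}\label{std}
\sup_{s\le t}\rho(\Phi_sx,x)=O(\sqrt t),\qquad \Lip(P_tf)\le e^{Ct}\Lip(f).
\end{equation}
The second follows from It\^o's formula for the derivative flow; see \cite[\S7]{Li}.

\section{A Reduction}\label{s-red}

Let $0<h\le1$ and $Nh\le C$. Let $(\Delta_j)_{j\le N}$ be martingale differences in $\R^r$ for a filtration $(\F_j)$, with $\E[|\Delta_j|^p\mid\F_{j-1}]\le C_ph^{p/2}$ for all $p$.

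\begin{definition}
An adapted sequence $(x_j)$ in $M$ follows $\Delta$ with accuracy $\eta$ if
$$\iota(x_j)=\iota(y_0)+\sum_{i\le j}(\Delta_i^aY_a\iota+h\bar\L\iota)(x_{i-1})+R_j,\qquad\max_j|R_j|=O(\eta).$$
\end{definition}

\begin{lemma}\label{gron}
If $(x_j)$ and $(x_j')$ both follow $\Delta$ with accuracy $\eta$, then $\max_j\bar\rho(x_j,x_j')=O(\eta)$.
\end{lemma}
\begin{proof}
The functions $Y_a\iota$ and $\bar\L\iota$ are Lipschitz for $\bar\rho$. For $p\ge2$ let $d_n=\|\max_{j\le n}\bar\rho(x_j,x'_j)\|_p$. Burkholder's inequality in $\ell^2$ gives $d_n^2\le C\eta^2+Ch\sum_{j<n}d_j^2$. Apply Gronwall's lemma.
\end{proof}

\begin{lemma}\label{crit}
Let $x_j$, $w_j=O(h^{1/2})$, $u_j=O(h^{1/2})$ and $\mathbb W_j=O(h)$ be adapted, with $x_0=y_0$. Suppose that:
\begin{enumerate}
\item[(1)] for $f=\iota$, $Y_a\iota$ and $Y_aY_b\iota$,
$$f(x_j)-f(x_{j-1})=(w_j^aY_af+\mathbb W_j^{ab}Y_aY_bf)(x_{j-1})+O(h^{3/2});$$
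\item[(2)] $w_j=\Delta_j+u_j-u_{j-1}+e_j$, where $\sum_j|e_j|=O(h^{1/2})$, and $\max_j|u_j|=O(\eta)$ with $\eta\ge h^{1/2}$;
\item[(3)] the matrices $K_j=\mathbb W_j-w_j\otimes u_j-h\Gamma$ satisfy $\psi_i:=\sum_{j>i}\E[K_j\mid\F_i]=O(h)$.
\end{enumerate}
Then $(x_j)$ follows $\Delta$ with accuracy $\eta$.
\end{lemma}
\begin{proof}
All errors below are uniform in $n$. Summation by parts and (1) give
$$\sum_{j\le n}(u_j-u_{j-1})^bY_b\iota(x_{j-1})=-\sum_{j\le n}w_j^au_j^b\,Y_aY_b\iota(x_{j-1})+O(\eta).$$
It remains to show that $\sum_{j\le n}K_j^{ab}Y_aY_b\iota(x_{j-1})=O(h^{1/2})$. The variables $K_j+\psi_j-\psi_{j-1}$ are martingale differences of size $O(h)$, so they contribute $O(h\sqrt N)$. The terms $\psi_{j-1}-\psi_j$ contribute $O(h\sqrt N+Nh^{3/2})$, by a second summation by parts.
\end{proof}

For $w_1,\dots,w_N\in\R^r$, let $\Psi_h(w)$ be the sequence
$$x_0=y_0,\qquad x_j=\exp(w_j^aY_a+hY_0)\,x_{j-1},$$
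where $\exp$ denotes the time one flow. If $w_j=O(h^{1/2})$, Taylor's formula gives condition (1) with $\mathbb W_j=\frac12w_j\otimes w_j+h(\Gamma-\frac12\Sigma)$. Thus
\begin{equation}\label{K}
K_j=\tfrac12w_j\otimes w_j-w_j\otimes u_j-\tfrac h2\Sigma .
\end{equation}

\begin{corollary}\label{red}
\begin{enumerate}
\item[(a)] For $h=\eps^2$, both $(x^\eps_{jh})$ and $\Psi_h(\eps\xi)$ follow $\eps\xi$ with accuracy $\eps$.
\item[(b)] For $h=L\eps^2$ with $L\in\mathbb N$, $(x^\eps_{jh})$ follows $\Delta_j=\eps\sum_{(j-1)L<k\le jL}\xi_k$ with accuracy $\sqrt h$.
\item[(c)] For $\Delta_j=B_{jh}-B_{(j-1)h}$, both $(x_{jh})$ and $\Psi_h(\Delta)$ follow $\Delta$ with accuracy $\sqrt h$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) For $x^\eps$ take $w_j=\eps\int_{j-1}^j\alpha(z_s)ds$, $u_j=-\eps\beta(z_j)$, $e_j=\eps\xi'_j$ and
$$\mathbb W_j=\eps^2\iint_{j-1<s<t<j}\alpha(z_s)\otimes\alpha(z_t)\,ds\,dt .$$
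Condition (2) follows from (\ref{null}). The conditional expectation of $\int_s^j\alpha(z_t)dt+\beta(z_j)$, given the past up to time $s$, is $\beta(z_s)$. Hence $K_j$ has stationary mean zero, and (3) follows from exponential mixing. For $\Psi_h(\eps\xi)$ use (\ref{K}) with $u=0$.

(b) By (a), $\iota(x^\eps)$ varies by $O(\sqrt h)$ between two times in the same block. Freezing the coefficients at the start of each block therefore costs $O(\sqrt h)$, by Burkholder's inequality.

(c) For the diffusion, freeze the coefficients in It\^o's formula in the same way. For $\Psi_h(\Delta)$ use (\ref{K}) with $u=0$.
\end{proof}

If $r=0$, part (a), Lemma \ref{gron} and (\ref{trunc}) prove both theorems, since the limit is then the flow of $Y_0$. From now on $r\ge1$.

\section{Estimates on a Nilpotent Group}\label{s-nil}

Take the free Lie algebra on $e_0,e_1,\dots,e_r$, where $e_0$ has weight $2$ and the other generators have weight $1$. Factor out all brackets of weight at least $4$. Let $\GG$ be the corresponding group, in exponential coordinates. Its product is polynomial.

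The dilation $s\cdot g$ multiplies the component $g^{(i)}$ of weight $i$ by $s^i$. Put $|g|=\max_i|g^{(i)}|^{1/i}$, so that $|gg'|\le C(|g|+|g'|)$. Let $\GG_t$ be the slice on which the $e_0$-coordinate equals $t$. Left and right translations map slices to slices and preserve their Lebesgue measures. A function on a slice is extended to $\GG$ by ignoring the $e_0$-coordinate.

Let $V_0,\dots,V_r$ be the left invariant fields of the generators. Let $\gamma_t$ be the diffusion with generator $\frac12\sum_{a=1}^rV_a^2+V_0$, started at the identity. We also write $\gamma_t$ for its law, which is carried by $\GG_t$. Note that $s\cdot\gamma_t$ has law $\gamma_{s^2t}$.

Put $g_k=\exp(\xi_k^ae_a+e_0)$, and let $\mu^z_\ell$ be the law of $g_1\cdots g_\ell$ when $z_0=z$. Burkholder's inequality, applied to the three weights in turn, gives
\begin{equation}\label{mom}
|g_1\cdots g_\ell|=O(\sqrt\ell),\qquad|\gamma_t|=O(\sqrt t).
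\end{equation}

\begin{lemma}\label{heat}
The law $\gamma_1$ has a Schwartz density $p$ on $\GG_1$.
\end{lemma}
\begin{proof}
On the union of the slices with $t>0$, the measure $u=\int_0^\infty\gamma_t\,dt$ solves $(\frac12\sum_{a=1}^r V_a^2-V_0)u=0$. The fields $V_0,\dots,V_r$ generate the Lie algebra, so this operator is hypoelliptic \cite{Hor}. Hence $u$ is smooth, and its restriction to $\GG_1$ is the density of $\gamma_1$.

Fix a small neighbourhood $\mathcal O$ of the identity and a left invariant differential operator $D$. By the closed graph theorem, the value of $Dv$ at the identity is bounded by $C\|v\|_{L^1(\mathcal O)}$ for all solutions $v$ on $\mathcal O$. Left invariance gives $|Du(g)|\le Cu(g\mathcal O)$ for $g\in\GG_1$. By (\ref{mom}), this decays faster than any power of $|g|$. Finally, the coordinate derivatives are polynomial combinations of left invariant fields.
\end{proof}

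Let $\TT_q$ be the set of smooth functions on $\GG$ whose coordinate derivatives of orders $0$ to $4$ are bounded by $(1+|g|)^q$.

\begin{lemma}\label{lind}
If $F\in\TT_q$ and $\ell\eta^2\le1$, then
$$\Big|\int F(\eta\cdot g)\,(\mu_\ell^z-\gamma_\ell)(dg)\Big|\le C_q(\ell\eta^3+\eta^2).$$
\end{lemma}
\begin{proof}
Let $F_k(g)=\E F(g\gamma_{(\ell-k)\eta^2})$ and $G_k=\eta\cdot(g_1\cdots g_k)$. The $F_k$ and their first four derivatives have uniform polynomial growth. The function $\E_z[\xi_1\otimes\xi_1]-I$ is bounded and $\pi$-centred, so it equals $\psi-Q_1\psi$ for a bounded $\psi$. Taylor's formula and the backward equation give
$$\E[F_k(G_k)-F_{k-1}(G_{k-1})]=\tfrac{\eta^2}2\,\E\big[(\psi(z_{k-1})-\psi(z_k))^{ab}H_k^{ab}\big]+O(\eta^3),$$
where $H_k^{ab}=V_aV_bF_k(G_{k-1})$. We have $H_k=O(1)$ and $H_{k+1}-H_k=O(\eta)$. Sum over $k$ by parts.
\end{proof}

The central object of the proof is the signed measure of total mass zero
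$$\nu_\ell^z=(\mu_\ell^z-\gamma_\ell)*\gamma_\ell .$$

\begin{lemma}\label{nu}
The image of $\nu^z_\ell$ under dilation by $\ell^{-1/2}$ has a density on $\GG_2$, each Schwartz seminorm of which is $O(\ell^{-1/2})$. In particular $\nu=\nu_\ell$ satisfies
\begin{equation}\label{wt}
\sup_z\int(\sqrt\ell+|g|)^4\,|\nu^z|(dg)\le C\ell^{3/2}.
\end{equation}
\end{lemma}
\begin{proof}
The density at $g$ is the integral of $g'\mapsto p(g'^{-1}g)$ against the dilated measure $\mu^z_\ell-\gamma_\ell$. We have $1+|g|\le C(1+|g'|)(1+|g'^{-1}g|)$. So, for each $k$ and each derivative $\partial_g^{\kappa}$, the function $g'\mapsto(1+|g|)^k\partial_g^\kappa p(g'^{-1}g)$ lies in $C\TT_q$, with $C$ and $q$ independent of $g$. Apply Lemma \ref{lind} with $\eta=\ell^{-1/2}$.
\end{proof}

For a kernel $\nu=(\nu^z)$, define $(\mu_k\circ\nu)^z=\E_z[\delta_{g_1\cdots g_k}*\nu^{z_k}]$. The next lemma shows that a long stretch of preceding noise makes $\nu_\ell$ smaller.

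\begin{lemma}\label{past}
There is $A\ge1$ with the following property. Let $\ell,\Lambda\in\mathbb N$, $L=\Lambda\ell$ and $b=\lceil\sqrt\ell\,\rceil$. If $f$ is measurable and $|f(g)|\le\sqrt L(1+|g|/\sqrt L)^3$, then
$$|(\mu_{L+b}\circ\nu_\ell)^z(f)|\le C(\Lambda^{-1}+\Lambda^A\ell^{-1/4}).$$
\end{lemma}
\begin{proof}
Let $\eta=L^{-1/2}$ and $f_0(g)=\eta f(\sqrt L\cdot g)$, so that $|f_0(g)|\le(1+|g|)^3$. For $g\in\GG_{1+b/L}$ put
$$\psi^z(g)=\int f_0\big(g\,(\eta\cdot g')\big)\,\nu_\ell^z(dg').$$
By moving derivatives onto the density in Lemma \ref{nu}, we see that $\psi^z\in C\Lambda^{A'}\ell^{-1/2}\TT_q$ for some $A'$ and $q$. The quantity to be estimated is $\sqrt L\,\E\psi^{z_{L+b}}(G'G'')$, where
$$G'=\eta\cdot(g_1\cdots g_L),\qquad G''=\eta\cdot(g_{L+1}\cdots g_{L+b}).$$

We make three replacements in turn, and give their costs in units of $\sqrt L\Lambda^{A'}\ell^{-1/2}$.
\begin{itemize}
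\item Replace $G''$ by $G_0=\exp(\frac bLe_0)$, which lies in the same slice. This costs $C\sqrt{b/L}$.
\item Condition on the past up to time $L$, and replace the law of $z_{L+b}$ by $\pi$. This costs $Ce^{-\delta b}$.
\item Replace $G'$ by $\gamma_1$. This costs $CL^{-1/2}$, by Lemma \ref{lind}.
\end{itemize}
The total cost is at most $C\Lambda^{A'+1/2}\ell^{-1/4}$. What remains is
$$\sqrt L\iint F(\eta\cdot g)\,(\mu_\ell^z-\gamma_\ell)(dg)\,\pi(dz),\qquad F(g)=\E f_0(\gamma_1G_0\,g\,\gamma'_{1/\Lambda}),$$
where $\gamma'$ is an independent copy of $\gamma$. Derivatives of $F$ along $\GG_{1/\Lambda}$ can be moved onto the density of $\gamma_1$. Hence $F\in C\TT_{q'}$, with $C$ and $q'$ independent of $\Lambda$. By Lemma \ref{lind}, the remaining term is at most $C\sqrt L(\ell L^{-3/2}+L^{-1})=C(\Lambda^{-1}+L^{-1/2})$.
\end{proof}

\section{Rate of Convergence at a Fixed Time}\label{s-fix}

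For $g\in\GG$, substitute $Y_a$ for $e_a$, $0\le a\le r$, in $\log(\eps\cdot g)$. Let $\Pi(g)$ be the time one flow of the resulting vector field. Then $\Psi_{\eps^2}(\eps\xi)$ is the sequence $\Pi(g_k)\cdots\Pi(g_1)y_0$. In this section all numbers of steps are at most $C\eps^{-2}$.

\begin{lemma}\label{flow}
Let $\Phi$ be driven by the Brownian motion that drives $\gamma$, rescaled by $\eps$. Uniformly in $x,y$ and $z$,
\begin{enumerate}
\item[(1)] $\rho(\Pi(g)x,x)\le C(\eps|g|+\eps^3|g|^3)$;
\item[(2)] $\rho(\Pi(g)x,\Pi(g)y)\le2\rho(x,y)+C\eps^4|g|^4$;
\item[(3)] $\rho(\Pi(g')\Pi(g)x,\Pi(gg')x)\le C\eps^4(|g|+|g'|)^4$;
\item[(4)] $\E\rho(\Phi_{\ell\eps^2}x,\Pi(\gamma_\ell)x)\le C\eps^4\ell^2$;
\item[(5)] $\E_z\rho(\Pi(g_\ell)\cdots\Pi(g_1)x,\Pi(g_1\cdots g_\ell)x)\le C\eps^4\ell^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is a bound on the speed. If $\eps|g|$ is small, $\Pi(g)$ is 2-Lipschitz by Gronwall's lemma. Otherwise (2) follows from (1). Similarly, (3) follows from (1) unless $\eps(|g|+|g'|)\le1$.

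Write $g=\sum_wg^we_w$ in the truncated tensor algebra, and let $|w|$ be the weight of the word $w$. Taylor's formula gives
$$\iota(\Pi(g)x)=\sum_{|w|\le3}\eps^{|w|}g^wY_w\iota(x)+O(\eps^4|g|^4).$$
The same holds for $Y_v\iota$, truncated at weight $3-|v|$, with remainder of order $4-|v|$. The remainders involve at most six of the fields $Y_1,\dots,Y_m$ applied to $\iota$, and these expressions are bounded. Composing two expansions gives the expansion for $gg'$, which proves (3).

The Stratonovich--Taylor expansion of $\iota(\Phi_{\ell\eps^2}x)$ is the same sum with $g=\gamma_\ell$, and its remainder is $O(\eps^4\ell^2)$. With (\ref{trunc}) and (\ref{std}) this proves (4).

Let $R_\ell$ be the supremum over $x,z$ of the left side of (5). Then $R_1=0$. The Markov property, (2), (3) and (\ref{mom}) give
$$R_\ell\le2R_{\lfloor\ell/2\rfloor}+R_{\lceil\ell/2\rceil}+C\eps^4\ell^2 .$$
Since $2\lfloor\ell/2\rfloor^2+\lceil\ell/2\rceil^2\le\frac34\ell^2$ for $\ell\ge2$, (5) follows by induction.
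\end{proof}

Define $\PP=P_{\eps^2}$ and
$$\QQ F(x,z)=\E_zF(\Pi(g_1)x,z_1),\qquad\NN[\nu]f(x,z)=\int f(\Pi(g)x)\,\nu^z(dg).$$
Suppose that $\nu$ satisfies (\ref{wt}) and that $f$ is 1-Lipschitz. Integrating (2)--(5) against $|\nu^z|$ gives
\begin{equation}\label{glue}
\begin{split}
\|\QQ^k\NN[\nu]f-\NN[\mu_k\circ\nu]f\|_\infty&\le C\eps^4\ell^{-1/2}(k+\ell)^2,\\
\|\NN[\nu]\PP^kf-\NN[\nu*\gamma_k]f\|_\infty&\le C\eps^4\ell^{-1/2}(k+\ell)^2 .
\end{split}
\end{equation}

\begin{proposition}\label{transfer}
Let $\DD_\ell=(\QQ^\ell-\PP^\ell)\PP^\ell$. If $\ell$ is a power of $2$, then
$$\|\DD_\ell f-\NN[\nu_\ell]f\|_\infty\le C\eps^4\ell^{3/2}\,\Lip(f).$$
\end{proposition}
\begin{proof}
Let $E_\ell$ be the supremum of the left side over 1-Lipschitz $f$. By (3) and (4) of Lemma \ref{flow}, $E_1\le C\eps^4$. We have the parallel identities
$$\DD_{2\ell}=\DD_\ell\PP^{2\ell}+\QQ^\ell\DD_\ell\PP^\ell,\qquad
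\nu_{2\ell}=\nu_\ell*\gamma_{2\ell}+\mu_\ell\circ(\nu_\ell*\gamma_\ell).$$
Both $\nu_\ell$ and $\nu_\ell*\gamma_\ell$ satisfy (\ref{wt}). So (\ref{std}) and (\ref{glue}) give
$$E_{2\ell}\le2e^{C\ell\eps^2}E_\ell+C\eps^4\ell^{3/2}.$$
The product of the exponential factors over dyadic $\ell\le C\eps^{-2}$ is bounded. Hence $E_\ell\le C\eps^4\sum_{\ell'\le\ell}(\ell/\ell')\ell'^{3/2}\le C\eps^4\ell^{3/2}$, the sum being over powers of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Step 1.} Let $\Lip(\phi)=1$. If $t\le\eps^2$, both processes move by $O(\eps)$. Otherwise write $t=sn\eps^2$, where $s\in[1,3]$ and $n+1$ is a power of $2$. Replacing $(z_t,\alpha,\eps)$ by $(z_{st},\sqrt s\,\alpha,\sqrt s\,\eps)$ changes neither $x^\eps$ nor $\Gamma$, and Assumption \ref{A} holds uniformly in $s$. So we may take $t=n\eps^2$.

Both $x^\eps$ and $\Psi_{\eps^2}(\eps\xi)$ stay within $C/\eps$ of $y_0$. Corollary \ref{red}(a), Lemma \ref{gron} and (\ref{trunc}) with $q=2$ therefore give $\E\phi(x^\eps_t)=\QQ^n\phi(y_0,z_0)+O(\eps)$. Also $\|\PP\phi-\phi\|_\infty\le C\eps$. It remains to estimate the telescoping sum
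$$(\QQ^n-\PP^n)\PP\phi=\sum_{\ell=1,2,4,\dots,(n+1)/2}\QQ^{n+1-2\ell}\DD_\ell\phi .$$
By Proposition \ref{transfer}, we may replace each $\DD_\ell$ by $\NN[\nu_\ell]$, at a total cost $C\eps^4n^{3/2}\le C\eps$.

{\it Step 2.} Put $f(g)=\phi(\Pi(g)x)-\phi(x)$. For $L\le n$, Lemma \ref{flow}(1) gives
$$|f(g)|\le C\eps\sqrt L(1+|g|/\sqrt L)^3 .$$
Since $\nu_\ell$ has mass zero, taking $L=\ell$ and using (\ref{wt}) gives $\|\NN[\nu_\ell]\phi\|_\infty\le C\eps$. This suffices for the boundedly many terms with $\ell>n/16$.

For $\ell\le n/16$ choose
$$\Lambda=\lfloor\min(\ell,n/\ell)^{\vartheta}\rfloor,\qquad\vartheta=1/(8A),$$
and let $L$ and $b$ be as in Lemma \ref{past}. Then $L+b\le n+1-2\ell$. Since $\QQ$ is a contraction in the supremum norm, (\ref{glue}) and Lemma \ref{past} give
\begin{align*}
\|\QQ^{n+1-2\ell}\NN[\nu_\ell]\phi\|_\infty&\le C\eps\big(\Lambda^{-1}+\Lambda^A\ell^{-1/4}+\Lambda^2(\ell/n)^{3/2}\big)\\
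&\le C\eps\min(\ell,n/\ell)^{-\vartheta}.
\end{align*}
The sum of these bounds over dyadic $\ell$ is at most $C\eps$. The Wasserstein form of the theorem follows by Kantorovich--Rubinstein duality.
\end{proof}

\section{Smoothing the Noise}\label{s-smooth}

In this section $L$ is a large integer. The following lemma is proved in the Appendix.

\begin{lemma}\label{saddle}
Let $\Theta$ and $H$ be bounded holomorphic functions near $0\in\mathbb C^d$, real on $\R^d$, with $\Theta(\zeta)=\frac12\zeta\cdot\zeta+O(|\zeta|^3)$ and $H(0)=1$. Let $\delta_1>0$ be small. For large $L$ there is a random vector $\Upsilon$ in $\R^d$ such that:
\begin{enumerate}
\item[(1)] $\Upsilon/\sqrt L$ has a smooth density proportional to $e^{-|y|^2/2-\mathcal U(y)}$, where $|\nabla\mathcal U(0)|\le C$ and
$$\|\nabla^2\mathcal U(y)\|\le\min\big(\tfrac12,\,CL^{-1/2}(1+|y|)\big);$$
\item[(2)] for all $\lambda\in\R^d$,
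$$\big|\E e^{i\lambda\cdot\Upsilon}-\mathbf 1_{|\lambda|\le\delta_1}H(i\lambda)e^{L\Theta(i\lambda)}\big|\le e^{-cL}.$$
\end{enumerate}
If $H=1+O(|\zeta|^3)$, then $\Upsilon$ can be taken centred with covariance $LI$. The constants are uniform over bounded families of functions $H$, and the law of $\Upsilon$ depends measurably on $H$.
\end{lemma}

For $\zeta\in\mathbb C^r$, let $\mathcal K_\zeta f(z)=\E_z[e^{\zeta\cdot\xi_1}f(z_1)]$, acting on bounded measurable functions. This is an analytic family of operators. By Assumption \ref{A}(1), $1$ is a simple eigenvalue of $\mathcal K_0=Q_1$, and the rest of the spectrum lies in a smaller disc. Analytic perturbation theory \cite{HH} gives, for small $\zeta$,
\begin{equation}\label{spec}
\mathcal K_\zeta^Lf=e^{L\varphi(\zeta)}\pi_\zeta(f)\,v_\zeta+O(e^{-cL}\|f\|_\infty).
\end{equation}
Here $\varphi$, $v_\zeta$ and $\pi_\zeta$ are analytic, and real for real $\zeta$. Moreover $\pi_0=\pi$, $v_0=1$ and $\pi_\zeta(v_\zeta)=\pi(v_\zeta)=1$.

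Differentiate $\mathcal K_\zeta v_\zeta=e^{\varphi(\zeta)}v_\zeta$ twice at $0$ and use $\E_z\xi_1=0$. This gives $\varphi(\zeta)=\frac12\zeta\cdot\zeta+O(|\zeta|^3)$ and $v_\zeta=1+O(|\zeta|^2)$. On $\mathbb C^{2r}$ put
$$\Theta(\zeta,\eta)=\varphi(\zeta)+\tfrac12\eta\cdot\eta,\qquad H(\zeta,\eta)=\pi_\zeta(v_{\zeta-\eta}).$$
Then $H-1=(\pi_\zeta-\pi)(v_{\zeta-\eta}-v_\zeta)$ vanishes to third order. Let $\mathsf p$ be the centred law on $\R^r\times\R^r$, with covariance $LI$, which Lemma \ref{saddle} associates with $(\Theta,H)$. Let $\mathsf p^z$ be the law it associates with $(\Theta,v_\zeta(z)H)$.

\begin{proposition}\label{tv}
Let $S_j=\xi_1+\dots+\xi_{jL}$. Let $U_j$ be independent $N(0,LI_r)$ vectors, independent of $z$. Let $(\Xi_j,U'_j)$ be independent pairs, the first with law $\mathsf p^{z_0}$ and the others with law $\mathsf p$. Then the laws of
$$(S_j+U_j)_{1\le j\le N}\quad\text{and}\quad(\Xi_1+\dots+\Xi_j+U'_j)_{1\le j\le N}$$
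are within $Ne^{-cL}$ in total variation.
\end{proposition}
\begin{proof}
For $0\le k\le N$ define a hybrid sequence. Its $j$-th term is $S_j+U_j$ for $j\le k$, and $S_k+\Xi_{k+1}+\dots+\Xi_j+U_j'$ for $j>k$. Given the past, the pair with index $k+1$ now has law $\mathsf p^{z_{kL}}$, and the later pairs are independent with law $\mathsf p$. The hybrids $k=N$ and $k=0$ give the two laws in the statement.

To compare hybrids $k-1$ and $k$, condition on the past up to time $(k-1)L$. By the Markov property it suffices to compare, uniformly in the starting point $z$, the triples
$$(S_1+U_1,\ S_1+\Xi+U',\ S_1+\Xi),\qquad(\Xi_1+U_1',\ \Xi_1+\Xi_2+U_2',\ \Xi_1+\Xi_2).$$
Here $(\Xi,U')$ has conditional law $\mathsf p^{z_L}$, while $(\Xi_1,U_1')$ and $(\Xi_2,U_2')$ have laws $\mathsf p^z$ and $\mathsf p$. Indeed, in both hybrids the later terms are obtained by adding the same independent variables to the third entry.

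Given $(\lambda_1,\lambda_2,\lambda_3)\in\R^{3r}$, put $\eta_j=i\lambda_j$, $\zeta_2=\eta_2+\eta_3$ and $\zeta_1=\eta_1+\zeta_2$. With a hat denoting the Laplace transform, the two characteristic functions are
$$e^{L\eta_1\cdot\eta_1/2}\,\mathcal K^L_{\zeta_1}\big[\hat{\mathsf p}^{\,\cdot}(\zeta_2,\eta_2)\big](z)\qquad\text{and}\qquad\hat{\mathsf p}^z(\zeta_1,\eta_1)\,\hat{\mathsf p}(\zeta_2,\eta_2).$$
If $|\eta_1|\ge\delta_1/4$ or $|(\zeta_2,\eta_2)|\ge\delta_1/4$, both are $O(e^{-cL})$. Otherwise, by (\ref{spec}) and Lemma \ref{saddle}(2), both equal
$$v_{\zeta_1}(z)\,\pi_{\zeta_1}(v_{\zeta_2})\,e^{L\Theta(\zeta_1,\eta_1)}\,\hat{\mathsf p}(\zeta_2,\eta_2)+O(e^{-cL}).$$

So the difference $f$ of the two densities has Fourier transform $O(e^{-cL})$. By Lemma \ref{saddle}(1), $\|\nabla f\|_1\le C$ and $\int|x|^2|f|\,dx\le CL$. Convolve $f$ with a Gaussian kernel of width $s\le1$, and split the integral at $|x|=1/s$. This gives
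$$\|f\|_1\le C(s+s^{-6r}e^{-cL}+Ls^2).$$
Take $s=e^{-c'L}$ with $c'$ small, and sum over $k$.
\end{proof}

\begin{lemma}\label{stein}
Let $(\Xi,U')$ have law $\mathsf p$ and put $\omega=\Xi/\sqrt L$. There is a centred $r\times r$ matrix $\sigma$, a function of $(\Xi,U')$, such that $\omega$ and $\sqrt L\,\sigma$ are sub-Gaussian and
\begin{equation}\label{steinid}
\E[\omega^af(\omega)]=\E[(I+\sigma)^{ab}\partial_bf(\omega)],\qquad f\in C^1_b(\R^r).
\end{equation}
\end{lemma}
\begin{proof}
The vector $(\Xi,U')/\sqrt L$ is sub-Gaussian, by Lemma \ref{saddle}(1). Its law is reversible for the diffusion
$$dy_t=-(y_t+\nabla\mathcal U(y_t))dt+\sqrt2\,dB_t,$$
whose derivative flow satisfies $\|\nabla y_t\|\le e^{-t/2}$. Since the law is centred, $g(y)=\int_0^\infty\E_yy_t\,dt$ solves the Poisson equation for the function $y$. Integration by parts gives $\E[y^af]=\E[\nabla g^a\cdot\nabla f]$. Taking $f$ linear shows that $\E\nabla g=I$.

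Integrating the equation for $\nabla y_t$ over $[0,\infty)$ gives
$$\nabla g(y)-I=-\int_0^\infty\E_y[\nabla^2\mathcal U(y_t)\nabla y_t]\,dt .$$
Since $\E_y|y_t|\le C(1+|y|)$, this has norm at most $CL^{-1/2}(1+|y|)$. Take $\sigma$ to be its upper left $r\times r$ block.
\end{proof}

\section{Rate of Convergence on the Path Space}\label{s-path}

We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Let $(m_\theta)$ be a weakly continuous curve of probability measures on a Euclidean space, defined on a compact interval. Suppose that $\partial_\theta m_\theta+\mathrm{div}(b_\theta m_\theta)=0$ and $\iint|b_\theta|^2dm_\theta\,d\theta<\infty$. Then there is a random absolutely continuous integral curve of $b$ whose law at each time $\theta$ is $m_\theta$.

\begin{proposition}\label{transport}
Let $N=2^{k_*}\ge2$, $h\le1$ and $Nh\le C$. Let $(\omega_j,\sigma_j)_{j\le N}$ be independent copies of a centred pair satisfying (\ref{steinid}), with $\omega$ and $\sigma/\kappa$ sub-Gaussian. Let $Z_j$ be independent standard Gaussian vectors in $\R^r$. Then there is a coupling of $\Psi_h(\sqrt h\,\omega)$ and $\Psi_h(\sqrt h\,Z)$ under which the maximal distance between the two sequences is $O(\kappa\sqrt h\,\log N)$.
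\end{proposition}
\begin{proof}
{\it Step 1: the velocity field.} Take $Z$ independent of $(\omega,\sigma)$, and put $\omega^\theta=\omega\cos\theta+Z\sin\theta\in\R^{Nr}$. Let $\mathcal S$ be the block diagonal matrix formed by the symmetric parts of the $\sigma_j$. From now on $\sigma_j$ denotes that symmetric part. For a test function $f$, (\ref{steinid}) and Gaussian integration by parts give
$$\tfrac d{d\theta}\E f(\omega^\theta)=-\sin\theta\cos\theta\;\E\,\mathrm{tr}\big(\mathcal S\nabla^2f(\omega^\theta)\big).$$

Let $\mathcal E_k$ be the orthogonal projection onto sequences that are constant on each of the $2^k$ dyadic blocks of level $k$. Define
$$\TT=\mathcal E_0\mathcal S\mathcal E_0+\sum_{k<k_*}(\mathcal E_{k+1}-\mathcal E_k)\,\mathcal S\,(\mathcal E_{k+1}+\mathcal E_k).$$
The symmetric parts of these terms telescope to $\mathcal S$. We may therefore replace $\mathcal S$ by $\TT$ in the trace. Integrating by parts once in $Z$ gives
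$$\tfrac d{d\theta}\E f(\omega^\theta)=-\cos\theta\;\E[\TT Z\cdot\nabla f(\omega^\theta)].$$
Thus the laws of $\omega^\theta$ solve the continuity equation with $b_\theta=-\cos\theta\,\E[\TT Z\mid\omega^\theta]$.

The superposition principle, for $\theta\in[0,\frac\pi2]$, gives a coupling of $\omega$ and $Z$. We bound the distance between the two sequences by the length of the image of the integral curve under $\Psi_h$. By Minkowski's and Jensen's inequalities, it suffices to prove the following, uniformly in $\theta$: the derivative of $\Psi_h(\sqrt h\,\cdot)$ at $\omega^\theta$, in the direction $\TT Z$, has maximal norm $O(\kappa\sqrt h\,k_*)$.

{\it Step 2: Haar coefficients.} Identify a dyadic block $I$, containing $\#I$ indices, with the corresponding time interval of length $|I|=h\,\#I$. For $\#I\ge2$, let $I_-$ and $I_+$ be its left and right halves, and let $\lambda_I$ be the tent function of height $1$ on $I$. A bar denotes an average over a block.

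The piecewise linear path with increments $\sqrt h(\TT Z)_j$ is
$$D_t=\sqrt h\Big(\frac{t}{Nh}\,d_*+\sum_Id_I\lambda_I(t)\Big),$$
where $d_*=N\bar\sigma\bar Z=O(\kappa)$ and
$$d_I=\frac{\#I}4\Big(\bar\sigma_{I_-}(\bar Z_{I_-}+\bar Z_I)-\bar\sigma_{I_+}(\bar Z_{I_+}+\bar Z_I)\Big).$$
The vectors $\zeta_I=(\#I)^{-1/2}\sum_{j\in I}(\sigma_j/\kappa,Z_j)$ are sub-Gaussian, and $|d_I|\le C\kappa(|\zeta_{I_-}|^2+|\zeta_{I_+}|^2)$. In particular $d_I=O(\kappa)$.

Consider a branch $I_0\supset\dots\supset I_{k_*}$, and put $I_k'=I_{k-1}\setminus I_k$. Since $\zeta_{I_{k-1}}=2^{-1/2}(\zeta_{I_k}+\zeta_{I'_k})$, Young's convolution inequality gives
$$\sum_{k<k_*}|d_{I_k}|\le C\kappa\Big(|\zeta_{I_{k_*}}|^2+\sum_{k=1}^{k_*}|\zeta_{I'_k}|^2\Big).$$
The terms in the bracket come from disjoint blocks, so they are independent. Hence the expectation of $\exp(c\times\text{bracket})$ is at most $2^{k_*+1}$. A union bound over the $2^{k_*}$ branches yields
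\begin{equation}\label{branch}
\sup_t\sum_{I:\,\lambda_I(t)>0}|d_I|=O(\kappa k_*).
\end{equation}

{\it Step 3: the derivative flow.} Let $X$ be the piecewise linear path with increments $\Delta X_j=\sqrt h\,\omega_j^\theta$. The scheme is the solution of $\dot x=Y_a(x)\dot X^a+Y_0(x)$ at the times $t_j=jh$. Let $J_t$ be the derivative flow of this equation. We claim that
\begin{equation}\label{J}
\sup_t\big(\|J_t\|+\|J_t^{-1}\|\big)=O(1).
\end{equation}
For $v\ne0$ and $u=J_tv/|J_tv|$,
$$\tfrac d{dt}\log|J_tv|=\langle\nabla_uY_a,u\rangle\dot X^a+\langle\nabla_uY_0,u\rangle .$$
Over step $j$ the coefficients change by at most $C(|\Delta X_j|+h)$. So the increment of $\log|J_tv|$ is at most $C(|\Delta X_j|+h)$ in absolute value, and its conditional mean is at most $Ch$. Hence $|J_{t_j}v|^q(1+C_qh)^{-j}$ is a supermartingale for every $q>0$. The maximal inequality bounds all moments of the maximum over the grid. The factor $\exp(C\max_j|\Delta X_j|)$, needed between grid points, is also $O(1)$. The same argument applies to $(J_t^{-1})^*$, which proves (\ref{J}).

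{\it Step 4: the variation of the solution.} For a vector field $Y$ put $A_Y(s)=J_s^{-1}Y(x_s)\in T_{y_0}M$. Then
$$\dot A_Y=A_{[Y_b,Y]}\dot X^b+A_{[Y_0,Y]},$$
and the derivative to be estimated is $J_t\int_0^tA_{Y_a}(s)\dot D^a_s\,ds$. By (\ref{J}), $\sup_s|A_Y(s)|=O(1)$ for every bracket $Y$ used below.

Let $s<t$ be grid times and let $0\le\lambda\le1$ be deterministic. For $Y=Y_a$ or $Y=[Y_c,Y_a]$, the coefficient $A_{[Y_b,Y]}$ varies by $O(\sqrt h)$ within a step. Therefore
$$\int_s^t\lambda\,dA_Y=\sum_{s<t_j\le t}A_{[Y_b,Y]}(t_{j-1})\int_{t_{j-1}}^{t_j}\lambda\,dX^b+O(t-s).$$
The sum is a martingale. Taking $\lambda=1$ shows that the increments of $A_{[Y_b,Y_a]}$ are $O(\sqrt{t-s})$. Now take $\lambda=\lambda_I$ and $Y=Y_a$, and freeze the coefficient at the left endpoint $s_I$ of $I$. Burkholder's inequality and an integration by parts give
\begin{equation}\label{haar}
\int_IA_{Y_a}\dot\lambda_I\,ds=-A_{[Y_b,Y_a]}(s_I)\int_I\lambda_I\,dX^b+O(|I|).
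\end{equation}

Reversing the order of the indices in $I$ preserves the law of the data $(\omega_j,\sigma_j,Z_j)$. It changes the sign of $d_I$ and leaves $\int_I\lambda_I\,dX$ unchanged. Hence
$$\E\Big[d_I^a\int_I\lambda_I\,dX^b\Big]=0 .$$
This product is independent of the data preceding $I$. So, at a fixed level, the main terms in (\ref{haar}), multiplied by $d_I^a$, are martingale differences of size $O(\kappa\sqrt{|I|})$. The remainders are $O(\kappa|I|)$. Since the lengths $|I|$ at one level add up to $Nh\le C$, we obtain at each level
$$\sup_t\Big|\sum_{I\subset[0,t]}d_I^a\int_IA_{Y_a}\dot\lambda_I\,ds\Big|=O(\kappa).$$

Thus the completed blocks contribute $O(\kappa\sqrt h\,k_*)$ to $\sup_t|\int_0^tA_{Y_a}\dot D^ads|$. Since $\int|\dot\lambda_I|=2$, the blocks containing $t$ in their interior contribute $O(\kappa\sqrt h\,k_*)$ by (\ref{branch}). The term $d_*$ contributes $O(\kappa\sqrt h)$. Together with (\ref{J}), this proves the estimate required in Step 1.
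\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\it Step 1: the upper bound at grid times.} Put $\eta=\eps|\log\eps|$, $L=\lceil C_1|\log\eps|\rceil$ and $h=L\eps^2$. Let $N$ be the least power of $2$ with $Nh\ge T$. Note that $\sqrt{h\log N}\le C\eta$. We compare laws on $M^{N+1}$ in the Wasserstein $p$-distance for the metric $\max_j\bar\rho$. With the notation of Proposition \ref{tv}, and $S_0=U_0=U'_0=0$, put
$$w_j=\eps(S_j-S_{j-1}+U_j-U_{j-1}),\qquad w_j'=\eps(\Xi_j+U_j'-U_{j-1}').$$

(i) Apply Lemma \ref{crit} to $\Psi_h(w)$, with $\Delta_j=\eps(S_j-S_{j-1})$ and $u_j=\eps U_j$. We have $\max_j|u_j|=O(\eta)$. For $j\ge i+2$, (\ref{K}) gives
$$\E[K_j\mid\F_i]=\tfrac12\big(\E[\Delta_j\otimes\Delta_j\mid\F_i]-h\Sigma\big)=O(he^{-\delta(j-i)}).$$
So $\Psi_h(w)$ follows $\Delta$ with accuracy $\eta$. By Corollary \ref{red}(b) and Lemma \ref{gron}, it is within $C\eta$ of $(x^\eps_{jh})$.

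(ii) By Proposition \ref{tv}, the distance between $\Psi_h(w)$ and $\Psi_h(w')$ is at most $(Ne^{-cL})^{1/p}$. This is at most $\eps$ if $C_1=C_1(p)$ is large.

(iii) Let $\tilde\Xi_j=\Xi_j$ for $j\ge2$, and let $\tilde\Xi_1$ be an independent copy of $\Xi_2$. Apply Lemma \ref{crit} to $\Psi_h(w')$, with $\Delta_j=\eps\tilde\Xi_j$, $u_j=\eps U'_j$ and $e_1=\eps(\Xi_1-\tilde\Xi_1)$. Since $\mathsf p$ is centred with covariance $LI$, (\ref{K}) gives $\E[K_j\mid\F_i]=0$ for $j\ge\max(i+2,3)$. The lemma also applies to $\Psi_h(\eps\tilde\Xi)$, with $u=0$. So these two sequences are within $C\eta$ of each other.

(iv) Apply Lemma \ref{stein} and Proposition \ref{transport} with $\kappa=L^{-1/2}$. Since $\kappa\sqrt h=\eps$, the distance from $\Psi_h(\eps\tilde\Xi)$ to $\Psi_h(\sqrt hZ)$ is at most $C\eps\log N\le C\eta$.

(v) By Corollary \ref{red}(c) and Lemma \ref{gron}, $\Psi_h(\sqrt hZ)$ is within $C\sqrt h$ of $(x_{jh})$.

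{\it Step 2: the upper bound for paths.} Within a step, $x^\eps$ moves by at most $Ch/\eps\le C\eta$. The largest oscillation of $\iota(x_t)$ within a step is $O(\sqrt{h\log N})$, because its martingale part has bounded coefficients and hence Gaussian tails. So for every $p$ there is a coupling of the paths with $\|\sup_t\bar\rho(x^\eps_t,x_t)\|_p\le C_p\eta$.

Use the coupling for the exponent $6p$. Since $\sup_t\rho(x_t^\eps,x_t)=O(1/\eps)$, (\ref{trunc}) with $q=3$ gives
$$\|\sup_t\rho(x_t^\eps,x_t)\|_p\le C(\eta+\eta^3/\eps)\le C\eta .$$

{\it Step 3: the lower bound.} The functional $\mathrm{osc}_s(x)=\sup_{|t-t'|\le s}\rho(x_t,x_{t'})$ is 2-Lipschitz on the path space. Since $\alpha$ is bounded, $\mathrm{osc}_s(x^\eps)\le C_2s/\eps$.

Suppose that the limit is not deterministic. Then for some $t_0<T$ the vectors $Y_1(x_{t_0}),\dots,Y_r(x_{t_0})$ are not all zero, with positive probability. Otherwise $x$ would solve $\dot x=Y_0(x)$. So there is a smooth, compactly supported, 1-Lipschitz function $f$ such that $\sum_{a=1}^r(Y_af)^2(x_{t_0})>0$ with positive probability.

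The martingale part of $f(x_t)$ is a time changed Brownian motion. On this event its clock has a continuous positive derivative near $t_0$. L\'evy's theorem on the modulus of continuity then shows that
$$\liminf_{s\to0}\frac{\mathrm{osc}_s(x)}{\sqrt{s|\log s|}}>0$$
on this event. By Fatou's lemma, $\E\,\mathrm{osc}_s(x)\ge c\sqrt{s|\log s|}$ for small $s$. Taking $s=\lambda\eps^2|\log\eps|$ gives, for small $\eps$,
$$2\mathcal W_p\ge2\mathcal W_1\ge(c\sqrt\lambda-C_2\lambda)\,\eps|\log\eps| .$$
Choose $\lambda>0$ so small that the bracket is positive.
\end{proof}

\section{Appendix}

\subsection*{Proof of Lemma \ref{saddle}}

{\it Step 1.} Take $\delta_1$ so small that $|H-1|\le\frac12$ and $\|\nabla^2\Theta-I\|\le\frac12$ on $|\zeta|\le4\delta_1$. For real $\theta,\lambda$ with $|\theta|\le\delta_1$ and $|\lambda|\le2\delta_1$ we then have
$$0\le\Theta(\theta)\le\tfrac34|\theta|^2,\qquad\mathrm{Re}\,\Theta(\theta+i\lambda)\le\Theta(\theta)-\tfrac14|\lambda|^2 .$$
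Let $0\le\chi\le1$ be smooth and radial, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $F=He^{L\Theta}$ and
$$q(x)=(2\pi)^{-d}\int\chi(\lambda/\delta_1)F(i\lambda)e^{-i\lambda\cdot x}d\lambda .$$
This is a real Schwartz function with integral $1$.

Let $|\theta|\le\delta_1/8$ and $\theta\cdot x\ge0$. Deform the contour $i\lambda$ to $i\lambda+\chi(2\lambda/\delta_1)\theta$. The deformation takes place where $\chi(\lambda/\delta_1)=1$, so by Stokes' theorem it does not change the integral. Where $|\lambda|\ge\delta_1/2$, the new contour has $\mathrm{Re}\,\Theta\le-c_1$, with $c_1=\delta_1^2/32$. Hence, for $k\le2$ and with $\zeta=\theta+i\lambda$,
\begin{equation}\label{contour}
\nabla^kq(x)=(2\pi)^{-d}\int_{|\lambda|\le\delta_1/2}(-\zeta)^{\otimes k}F(\zeta)e^{-\zeta\cdot x}d\lambda+O(e^{-c_1L}).
\end{equation}

{\it Step 2.} For $|x|\le\delta_1L/16$, choose $\theta$ with $\nabla\Theta(\theta)=x/L$. Then $|\theta|\le2|x|/L$ and $\theta\cdot x\ge0$. Also $L\Theta(\theta)-\theta\cdot x\ge-c_1L/4$. So the error in (\ref{contour}) remains exponentially small after division by $e^{L\Theta(\theta)-\theta\cdot x}$.

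After this division, and with $\lambda=\mu/\sqrt L$, the function $F(\zeta)e^{-\zeta\cdot x}$ becomes
$$H(\theta)e^{-\frac12\nabla^2\Theta(\theta)(\mu,\mu)}+O\big(L^{-1/2}(1+|\mu|^3)e^{-|\mu|^2/4}\big).$$
Integrating against $1$, $i\lambda$ and $(i\lambda)^{\otimes2}$ shows that $q(x)>0$ and
$$\nabla\log q=-\theta+O(L^{-1}),\qquad\nabla^2\log q=-L^{-1}\nabla^2\Theta(\theta)^{-1}+O(L^{-3/2}).$$
Define $\mathcal U_0(y)=-\log(q(\sqrt Ly)/q(0))-|y|^2/2$ for $|y|\le\delta_1\sqrt L/16$. Then
$$|\nabla\mathcal U_0(0)|\le CL^{-1/2},\qquad\|\nabla^2\mathcal U_0(y)\|\le CL^{-1/2}(1+|y|).$$

Let $R=c_2\sqrt L$ and $\mathcal U=\chi(y/R)\,\mathcal U_0$. By the product rule, $\|\nabla^2\mathcal U\|\le CL^{-1/2}(1+\min(|y|,2R))$, with $C$ independent of $c_2$. Fix $c_2\le\delta_1/32$ so small that this is at most $\frac14$ for large $L$. Define $\Upsilon$ by the density in (1).

{\it Step 3.} For $|x|\ge c_2L$, (\ref{contour}) with $\theta=c_2x/|x|$ gives $|q(x)|\le Ce^{-cL}$. Integration by parts in the definition of $q$ gives $|q(x)|\le C(L/|x|)^{2d+2}$. The geometric mean of these two bounds shows that
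$$\int_{|x|\ge c_2L}|q|\,dx\le Ce^{-cL}.$$
The same tail bound holds for the density of $\Upsilon$, by strong log-concavity. On $|x|\le c_2L$ this density is proportional to $q$, and both have integral $1$. So they differ by $O(e^{-cL})$ in $L^1$, which proves (2).

{\it Step 4.} Suppose that $H=1+O(|\zeta|^3)$. The difference in (2) is $O(e^{-cL})$, and its third derivatives near $0$ are $O(L^3)$. By interpolation, its first two derivatives at $0$ are exponentially small. So the mean and covariance of $\Upsilon$ are exponentially close to $0$ and $LI$. An affine map exponentially close to the identity makes them exact. It preserves (1), and changes the density by an exponentially small amount in $L^1$, so it also preserves (2).

The construction is explicit, and its constants depend on $H$ only through the bound on $H$. This gives the assertions about uniformity and measurability. \hfill$\Box$

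\end{document}
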